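\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RS}{\mathcal{R}_d}

\title{Straightening the cube one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adiprasito, Kalmanovich and Nevo proved that $8d$ projective and normal transformations suffice to pass between any two realizations of the $d$-cube, and that its realization space is contractible. We give a short proof of both facts, based on one matrix identity. It lowers the bound to $4d+1$, and in the same coordinates the realization space is star-shaped. The identity also answers their question about the dodecahedron.
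\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways to deform a convex polytope and keep its face lattice. One may apply a \emph{projective transformation}, or one may move the facet hyperplanes parallel to themselves, which is called a \emph{normal transformation}. For $d\ge3$, neither kind alone connects all realizations of the $d$-cube. Adiprasito, Kalmanovich and Nevo \cite[Theorem~1]{AKN} showed that the two kinds together do, in at most $8d$ steps, and deduced that the realization space of the cube is contractible. We reprove their theorem in the following sharper form.

\begin{theorem}\label{thm:main}
Let $d\ge1$.
\begin{enumerate}[(a)]
\item Every realization of the $d$-cube is taken to $[0,1]^d$ by $2d+1$ transformations, alternately projective and normal. Any two realizations are related by $4d+1$ such transformations.
\item This algorithm can be run continuously in time and in the initial cube, and it contracts the realization space to the standard cube. Moreover, in suitable coordinates the realization space is star-shaped about the standard cube, so it strongly deformation retracts to that point.
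\end{enumerate}
\end{theorem}

As in \cite{AKN}, every polytope met along the way is a bounded combinatorial cube.

The proof in \cite{AKN} takes place in the polar crosspolytope. It spends four transformations on each diagonal, and flattens the other vertices onto a separating hyperplane. One must check that flattening keeps the combinatorial type, that it does not undo earlier rounds, and that the diagonals end up orthogonal and concurrent. We keep from that proof the plan of treating one pair of opposite facets per round, and of interpolating each step linearly to obtain a homotopy. The rounds themselves are different. We write the cube as $\{x\ge0,\ Mx\le q\}$ and replace the columns of $M$, one by one, with those of the identity matrix. By the identity~\eqref{eq:key} below, each replacement is a normal transformation conjugated by the fixed map $x\mapsto x/(1+x_k)$. The only choice to be made is one large scalar.

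Our test for recognizing a cube, Lemma~\ref{lem:cube}, is not new. It is a case of McMullen's description of type cones by Gale diagrams \cite{McM}, which was applied to cubes by Castillo, Doolittle, Goeckner, Ross and Ying \cite{CDGRY}. The same condition is familiar in linear complementarity, from work of Pang and Chandrasekaran \cite{PC} and of Morris and Lawrence \cite{ML}. We include its proof, so Theorem~\ref{thm:main} depends on none of these papers.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:prelim} sets up coordinates, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:remarks}, which the proof does not need, treats the two problems that close the arXiv version of \cite{AKN}.

\section{Preliminaries}\label{sec:prelim}

We write $[d]=\{1,\dots,d\}$, $e_i$ for the unit vectors, and $\one$ for the all-ones vector. Inequalities between vectors are coordinatewise.

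\subsection{Transformations and realizations}

A {\bf projective transformation} is an invertible map $x\mapsto(Ax+b)/(c^Tx+\alpha)$. We apply it only to polytopes on which the denominator has no zero. A {\bf normal transformation} replaces a polytope $\{Ax\le b\}$ by a polytope $\{Ax\le b'\}$ with the same vertex--facet incidences.

A {\bf realization} of the $d$-cube, or just a {\bf cube}, is a polytope in $\R^d$ together with an isomorphism of its face lattice to that of $[0,1]^d$. Its vertices are thus labeled $v_S$, for $S\subseteq[d]$. The {\bf realization space} $\RS$ is the space of cubes modulo affine maps. As usual \cite{RG}, we represent it by the cubes with $v_\emptyset=0$ and $v_{\{i\}}=e_i$ for all $i$, topologized by their vertex coordinates. (Some such normalization is needed for contractibility: the space of all cubes is the product of $\RS$ with the affine group, which is disconnected.)

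\subsection{Cubes as matrices}

For a $d\times d$ matrix $M=(m_{ij})$ with columns $m_1,\dots,m_d$, and for $q\in\R^d$, let
\[
Q(M,q)=\{x\in\R^d\mid x\ge0,\ Mx\le q\}.
\]

\begin{definition}
The pair $(M,q)$ is {\bf admissible} if $Q(M,q)$ is a $d$-cube in which, for each $i$, the inequalities $x_i\ge0$ and $(Mx)_i\le q_i$ define opposite facets. We label it so that $v_S$ lies on the second of these facets exactly when $i\in S$.
\end{definition}

A cube with $v_\emptyset=0$ and $v_{\{i\}}=e_i$ equals $Q(M,\one)$ for a unique admissible pair $(M,\one)$, and then $m_{ii}=1$. The matrix and the vertices determine each other continuously, by solving linear systems. Hence
\[
\RS=\{M\mid (M,\one)\text{ is admissible and }m_{ii}=1\text{ for all }i\},
\]
and the standard cube is the identity matrix $I$. The point of $\RS$ represented by an arbitrary admissible pair $(M,q)$ depends continuously on the pair: divide row $i$ by $q_i>0$, and then divide each column by its positive diagonal entry.

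For $S\subseteq[d]$, let $M_S$ be the matrix whose $i$-th column is $m_i$ if $i\in S$, and $e_i$ otherwise.

\begin{lemma}\label{lem:cube}
The pair $(M,q)$ is admissible if and only if, for every $S\subseteq[d]$, the matrix $M_S$ is invertible and $M_S^{-1}q>0$.
\end{lemma}

\begin{proof}
Put $s=q-Mx$, so that $Q=Q(M,q)$ is defined by $x\ge0$ and $s\ge0$. Impose the $d$ equations $s_i=0$ for $i\in S$ and $x_i=0$ for $i\notin S$. Then $Mx+s=q$ becomes $M_Sz=q$, where $z_i=x_i$ for $i\in S$ and $z_i=s_i$ for $i\notin S$. So the condition on $S$ says that these $d$ equations have a unique solution $v_S$, and that $v_S$ satisfies the other $d$ inequalities strictly. This is true of the vertices of a cube.

Conversely, suppose it is true for all $S$. The $d$ inequalities that are tight at $v_S$ define a simplicial cone, which contains $Q$ and agrees with $Q$ near $v_S$. Its extreme rays pass through the points $v_{S\triangle\{i\}}$, $i\in[d]$. So if a linear function is largest at $v_S$ among our $2^d$ points, then $v_S$ maximizes it on this cone, and hence on $Q$. Therefore $Q$ is the convex hull of the points $v_S$. Each of them is a vertex, each of the $2d$ inequalities defines a facet, and the incidences are those of $[0,1]^d$.
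\end{proof}

\section{Every cube is straightened by $2d+1$ transformations}\label{sec:proof}

We first record a projective transformation that changes a single column.

\begin{lemma}\label{lem:proj}
Let $(M,q)$ be admissible, $k\in[d]$ and $t\ge0$. Then $(M+tqe_k^T,q)$ is admissible, and its cube is the image of $Q(M,q)$ under $x\mapsto x/(1+tx_k)$.
\end{lemma}

\begin{proof}
The denominator is positive on $Q(M,q)$, so the image is a cube. For $y=x/(1+tx_k)$ we have
\[
q-(M+tqe_k^T)y=\frac{q-Mx}{1+tx_k}.
\]
Hence the facet inequalities $x\ge0$, $Mx\le q$ become $y\ge0$, $(M+tqe_k^T)y\le q$.
\end{proof}

Write $\pi_k(x)=x/(1+x_k)$. Part (a) of Theorem~\ref{thm:main} is the next statement.

\begin{proposition}\label{prop:main}
Every $d$-cube is taken to $[0,1]^d$ by an alternating sequence of $d+1$ projective and $d$ normal transformations. Any two $d$-cubes are related by $4d+1$ transformations.
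\end{proposition}

\begin{proof}
After an affine map, the cube is $Q(M,\one)$ with $M\in\RS$. For $0\le k\le d$ put
\[
M^{(k)}=M_{\{k+1,\dots,d\}},\qquad w^{(k)}=\sum_{j=1}^k(m_j-e_j),\qquad q^{(k)}=\lambda\one+w^{(k)}.
\]
All the vectors $M_S^{-1}\one$ are positive, so for large $\lambda$ we have $M_S^{-1}q^{(k)}>0$ for all $S$ and $k$. To be definite, take
\[
\lambda=1+\max_{S,k,i}\frac{|(M_S^{-1}w^{(k)})_i|}{(M_S^{-1}\one)_i}.
\]
Since $(M^{(k)})_S=M_{S\setminus[k]}$, Lemma~\ref{lem:cube} shows that every pair $(M^{(k)},q^{(k)})$ is admissible. Call its cube $Q_k$. Then $Q_0$ is a dilate of $Q(M,\one)$, and $Q_d=Q(I,q^{(d)})$ is a box.

For $k\ge1$, the matrices $M^{(k-1)}$ and $M^{(k)}$ differ only in column $k$, where they have $m_k$ and $e_k$. As $m_k+q^{(k-1)}=e_k+q^{(k)}$, we get
\begin{equation}\label{eq:key}
M^{(k-1)}+q^{(k-1)}e_k^T\;=\;M^{(k)}+q^{(k)}e_k^T.
\end{equation}
Call this matrix $N^{(k)}$. By Lemma~\ref{lem:proj}, the cubes $\pi_k(Q_{k-1})$ and $\pi_k(Q_k)$ both have the matrix $N^{(k)}$, so they differ by a normal transformation:
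\begin{equation}\label{eq:round}
Q_{k-1}\ \xrightarrow{\ \pi_k\ }\ Q(N^{(k)},q^{(k-1)})\ \xrightarrow{\ \text{normal}\ }\ Q(N^{(k)},q^{(k)})\ \xrightarrow{\ \pi_k^{-1}\ }\ Q_k.
\end{equation}

Now dilate to $Q_0$, perform \eqref{eq:round} for $k=1,\dots,d$, and rescale the box $Q_d$ to $[0,1]^d$. Composing adjacent projective maps leaves $d+1$ projective and $d$ normal transformations. Given two cubes, follow the sequence of the first and then reverse the sequence of the second. The two projective maps in the middle combine, which leaves $4d+1$.
\end{proof}

Geometrically, the normal transformation in \eqref{eq:round} turns the cube into a truncated pyramid with apex $e_k$, and $\pi_k^{-1}$ sends this apex to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For $M\in\RS$, the algorithm visits the admissible pairs
\[
(M,\one),\ (M^{(0)},q^{(0)}),\ (N^{(1)},q^{(0)}),\ (N^{(1)},q^{(1)}),\ (M^{(1)},q^{(1)}),\ \dots,\ (M^{(d)},q^{(d)}),\ (I,\one).
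\]
They depend continuously on $M$, because $\lambda$ does. Join consecutive pairs by straight segments, each traversed in unit time. Where only the vector moves, we get a family of normal transformations, since the condition of Lemma~\ref{lem:cube} is convex in $q$. Where only the matrix moves, we get a family of projective transformations, by Lemma~\ref{lem:proj} with $0\le t\le1$. So all these pairs are admissible, and they define a homotopy $\RS\times[0,3d+2]\to\RS$ from the identity map to the constant map $I$. Thus $\RS$ is contractible.

It remains to show that $\RS$ is star-shaped. Let $\Delta_{S,j}$ be the determinant of $M_S$ with column $j$ replaced by $\one$. Cramer's rule gives $(M_S^{-1}\one)_j=\Delta_{S,j}/\det M_S$. Adding $j$ to $S$ does not change $\Delta_{S,j}$, so for an admissible pair it does not change the sign of $\det M_S$. Since $M_\emptyset=I$, the pair $(M,\one)$ is admissible if and only if all the determinants $\det M_S$ and $\Delta_{S,j}$ are positive. By multilinearity in the columns, for $0\le t\le 1$ each of these determinants for $(1-t)M+tI$ is a convex combination of such determinants for $M$. The diagonal entries remain $1$. Hence $M\in\RS$ implies $(1-t)M+tI\in\RS$.
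\end{proof}

\section{Concluding remarks: A lower bound and other simple polytopes}\label{sec:remarks}

The first problem in the last section of \cite{AKN} asks how many transformations are needed to reach the standard cube, and suggests that a constant number might do. In fact our bound $2d+1$ is asymptotically sharp.

\begin{proposition}
Some $d$-cube cannot be taken to $[0,1]^d$ by fewer than $2d-2\sqrt d-1$ transformations.
\end{proposition}

\begin{proof}
Each cube is affinely equivalent, with its labels, to some $Q(M,q)$, and it determines $M$ up to positive scalings of rows and columns. Normal transformations leave $M$ unchanged. A label-preserving projective map between two cubes of the form $Q(M,q)$ preserves each coordinate hyperplane, so it is $x\mapsto Dx/(1+c^Tx)$ with $D$ positive diagonal. By the computation in Lemma~\ref{lem:proj}, it replaces $M$ by $(M+qc^T)D^{-1}$. The standard cube has a diagonal matrix under any labeling.

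So if a sequence with $p$ projective steps takes $Q(M,\one)$ to $[0,1]^d$, then $M$ is a diagonal matrix plus a matrix of rank at most $p$. For $p<d-\sqrt d$, such sums form a semialgebraic set of dimension at most $d+p(2d-p)<d^2$. By Lemma~\ref{lem:cube}, the matrices $M$ with $(M,\one)$ admissible form a nonempty open subset of $\R^{d\times d}$. Hence one of them requires $p\ge d-\sqrt d$. In a shortest sequence the two kinds of transformation alternate, so its length is at least $2p-1$.
\end{proof}

Following \cite{AKN}, call a polytope $\mathsf{PN}$-unique if any two of its realizations are related by finitely many projective and normal transformations. Their second problem asks whether the dodecahedron has this property. The identity~\eqref{eq:key} applies locally to every simple polytope.

\begin{proposition}
A simple polytope with connected realization space is $\mathsf{PN}$-unique.
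\end{proposition}

\begin{proof}
Let $P$ be a simple $d$-polytope with $n$ facets. Place a fixed vertex at $0$ and its neighbors at $e_1,\dots,e_d$. Each point of the realization space is then $Q(M,\one)$, for an $(n-d)\times d$ matrix $M$ that depends continuously on the point. Fix $M$, and let $M'$ be another such matrix, with columns $m_j'$. Let $M^{(k)}$ consist of the first $k$ columns of $M'$ and the last $d-k$ columns of $M$, and put $q^{(k)}=\one+\sum_{j\le k}(m_j-m_j')$.

Small perturbations of the facet inequalities of a simple polytope keep its combinatorial type. So if $M'$ is close to $M$, every $Q(M^{(k)},q^{(k)})$ realizes $P$. The identity~\eqref{eq:key} still holds, and the proof of Lemma~\ref{lem:proj} applies to these polytopes unchanged. Hence the rounds~\eqref{eq:round} lead from $Q(M,\one)$ to $Q(M',q^{(d)})$, and one more normal transformation leads to $Q(M',\one)$. The equivalence classes are therefore open, and by connectedness there is only one.
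\end{proof}

By Steinitz's theorem, the realization space of every $3$-polytope, taken modulo affine maps, is contractible; see \cite[Part~IV]{RG}. This gives:

\begin{corollary}
Every simple $3$-polytope, and in particular the dodecahedron, is $\mathsf{PN}$-unique.
\end{corollary}

For two arbitrary cubes, a factor of about two remains between our upper and lower bounds.

\begin{problem}
Are any two $d$-cubes related by $2d+O(1)$ projective and normal transformations?
\end{problem}

\end{document}
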